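\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}

\title{The Exact Uniqueness Frontier in Multi-Battle\\ Contests with Count-Dependent Prizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two contestants with possibly unequal costs fight \(J\) identical Tullock battles of discriminatory power \(r\leq1\), and their prize shares depend on how many battles they win. Kuang and Lu (2026) prove that equilibrium is unique when \(J\leq6\) and that seven battlefields allow multiplicity at \(r=1\). We locate the frontier for every \(r\). Equilibrium is unique for all prize schedules and cost ratios if and only if \(J\leq2\lfloor1/r\rfloor+4\). Within this range at most one contestant randomizes, over two effort levels. Outside it, some schedule has a continuum of equilibria. For every \(J\), we also find the exact discriminatory power above which each form of randomization becomes possible. Multiplicity always becomes possible strictly before two-sided mixing when \(J\geq7\). At \(r=1\), the largest number of effort levels that a sole mixer can use grows linearly in \(J\).
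\end{abstract}

\section{Introduction}\label{S1}

Elections, procurement competitions, and sports series often reward a contestant according to the number of separate battles she wins. Adding battlefields gives the prize schedule more steps, which can create several locally attractive effort levels. Adding noise to each battle smooths those steps. This trade-off suggests two questions: \emph{How many battlefields can a contest with a given amount of noise have before uniqueness is lost? How precise must the battles be before each kind of randomization can appear?}

We answer both in the model of \citet[hereafter KL]{KL}. There are \(J\) identical Tullock battlefields with discriminatory power \(r\in(0,1]\). Contestants \(A\) and \(B\) have marginal costs \(c\in(0,1]\) and one. The prize is split by an admissible schedule, meaning one that is monotone, symmetric, and nonconstant in the number of victories.

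Two uniqueness guarantees covering all schedules and costs are known. \citet*[hereafter FKL]{FKL} show that equilibrium is unique and pure if \(J\leq2\lfloor1/r\rfloor\). KL's Theorem~1 shows that it is unique if \(J\leq6\), with at most one mixer and at most two effort levels. KL's seven-battlefield example of multiplicity has \(r=1\). For \(J\geq7\), these results leave the interval \(1/\lceil J/2\rceil<r<1\) undecided.

Our first main result settles the whole interval (Theorem~\ref{thm:frontier}). Equilibrium is unique for every schedule and cost ratio if and only if
\[
J\leq2\lfloor1/r\rfloor+4 .
\]
All conclusions of KL's theorem hold on this range. Six battlefields is therefore the right bound exactly when \(r>1/2\). The bound is eight for \(1/3<r\leq1/2\), ten for \(1/4<r\leq1/3\), and so on. At every noise level, the guarantee of uniqueness outlasts the guarantee of purity by four battlefields.

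Our second main result describes one-sided mixing beyond the frontier (Theorem~\ref{thm:levels}). It bounds the number of effort levels that the mixer can use on either side of her rival's effort. The bound for lower efforts is attained whenever \(1/r\) is an integer. At \(r=1\) it equals \(\lfloor(J+5)/4\rfloor\), and the equilibrium set can have dimension \(\lfloor(J-3)/4\rfloor\) when \(J\geq3\).

Our third main result gives the exact threshold for each equilibrium form (Theorem~\ref{thm:forms}). Table~\ref{tab:thresholds} collects the thresholds. Majority rule determines two of them. Two others are determined by the \emph{sweep rule}, which splits the prize unless one contestant wins every battle. Multiplicity and two-sided mixing both start at seven battlefields, but from seven onward they have different thresholds in \(r\).

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
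\begin{tabular}{lll}
\hline
Phenomenon & Possible if and only if & At \(J=7\)\\
\hline
Only the higher-cost contestant mixes & \(1/r<\lceil J/2\rceil\) & \(1/r<4\)\\
Multiple equilibria & \(1/r<\lceil J/2\rceil-2\) & \(1/r<2\)\\
Only the lower-cost contestant mixes & \(1/r<\beta_J\) & \(1/r<\beta_7\approx1.74\)\\
Both mix, with finite supports & \(1/r<\kappa_J\) & \(1/r<\kappa_7\approx1.30\)\\
Both mix, with infinite supports & \(1/r<\theta_J\) & \(1/r<35/32\)\\
\hline
\end{tabular}
\caption{What can occur for some schedule and cost ratio, given \(J\) and \(r\in(0,1]\). The constants are defined in \eqref{eq:theta}, \eqref{eq:kappa}, and \eqref{eq:beta}. The first row follows from FKL and KL.}
\label{tab:thresholds}
\end{table}

\medskip
\noindent\textbf{Related literature.} KL is the closest paper. We take from it the reduction to total effort, the test of a candidate by tangents at reciprocal effort ratios, degree elevation, and the analysis of majority rule and infinite supports. We also follow KL in deriving uniqueness from a count of inflection points and multiplicity from a supporting line with three contacts, and the sweep rule appears in their examples. KL count inflection points by computing Bernstein coefficients separately for \(J\leq6\). Our count holds for all \(J\) and \(r\), and our constructions work at every parameter pair beyond the frontier. The case of no inflection points is FKL's purity bound. The decomposition of a schedule into symmetric pairs of prize steps, which underlies \eqref{eq:S} below, is used by both FKL and KL.

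The model extends the simultaneous elections of \citet{KP}, who study majority rule and use equalization of effort and interchangeability. \citet{E15,E24} establishes discreteness and uniqueness of mixed equilibrium in the single Tullock contest. Bounding supports by counting sign changes is a classical technique for games with totally positive kernels \citep{Karlin}, and \citet{E21} applies it to the Hirshleifer contest. Here the sign counts apply to the curvature of the reward, uniformly over schedules.

\medskip
\noindent\textbf{Roadmap.} Section~\ref{S2} sets up the contest and lists the results we import. Section~\ref{S3} studies the curvature of the reward. Section~\ref{S4} establishes the frontier and bounds the number of effort levels. Section~\ref{S5} derives the remaining thresholds, and Section~\ref{S6} concludes. The appendices contain the longer proofs.

\section{Model and Equilibrium Reduction}\label{S2}

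\subsection{Prizes, Effort, and the Scalar Contest}

The contestants simultaneously choose nonnegative efforts on \(J\) battlefields. Effort \(x\) beats effort \(y\) with probability \(x^r/(x^r+y^r)\), read as \(1/2\) if both vanish, independently across battlefields. Winning \(n\) battles pays \(q_n\). A schedule is \emph{admissible} if it is nondecreasing, nonconstant, and satisfies \(q_n+q_{J-n}=1\). All schedules below are admissible. After rescaling effort, we may take \(q_0=0\) and \(q_J=1\). Each unit of effort costs \(c\in(0,1]\) for \(A\) and one for \(B\). Throughout,
\[
\rho=1/r\geq1,\qquad L=\lceil J/2\rceil,\qquad h=(J+1)/2 .
\]

If both contestants spread effort evenly, one who exerts \(t\) times her rival's total effort receives the expected \emph{reward}
\[
\varphi(t)=\sum_{n=0}^Jq_n\binom Jnp^n(1-p)^{J-n},\qquad p=\frac{t^r}{1+t^r}.
\]
This function is bounded, strictly increasing, and analytic on \((0,\infty)\). It is therefore strictly concave on any interval on which it is concave. Symmetry gives \(\varphi(t)+\varphi(1/t)=1\), and so \(\varphi'(1/t)=t^2\varphi'(t)\). In the \emph{scalar contest}, the contestants choose possibly random totals \(X_A,X_B\) and spread them evenly.

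We use KL's labels for equilibrium forms. In \(\mathrm P\), neither contestant mixes. In the \emph{semi-pure} form \(\mathrm{SP}_i\), contestant \(i\) is pure and her rival mixes. In \(\mathrm M_f\) and \(\mathrm M_\infty\), both mix, with finite and infinite supports respectively.

\subsection{Supporting Lines and Known Results}

For \(\sigma>0\), the \emph{contact set} \(\Gamma(\sigma)\) is the set of maximizers of \(\varphi(t)-\sigma t\) over \(t\geq0\). A tangent \emph{supports} \(\varphi\) if it lies weakly above \(\varphi\) on \([0,\infty)\). It is \emph{strict} if it also touches \(\varphi\) only once. Let \(\sigma(m)>0\) be the slope at \(m>0\) of the least concave majorant of \(\varphi\). Then \(m\) lies in the convex hull of \(\Gamma(\sigma(m))\), so the following families of profiles are nonempty:
\begin{align*}
\mathcal A(c):&\quad X_A=\sigma(c),&&X_B=X_AT,&&T\in\Gamma(\sigma(c)),&&\E[T]=c;\\
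\mathcal B(c):&\quad X_B=\sigma(1/c)/c,&&X_A=X_BT,&&T\in\Gamma(\sigma(1/c)),&&\E[T]=1/c.
\end{align*}
In each family, \(T\) ranges over all lotteries with the stated properties. Put
\begin{equation}\label{eq:theta}
\theta_J=\frac L{4^L}\binom{2L}L=\left(\int_0^\infty\cosh^{-2L}(w/2)\,dw\right)^{-1}.
\end{equation}

\begin{lemma}[Results of KL]\label{lem:KL}
\leavevmode
\begin{enumerate}[(i)]
\item An equilibrium exists, and the full and scalar contests have the same equilibria. Equilibrium strategies are interchangeable. Every equilibrium has one of the five forms above and satisfies the cost balance
\[
c\,\E[X_A]=\E[X_B]=\E\bigl[(X_A/X_B)\varphi'(X_A/X_B)\bigr],
\]
where the last integrand is zero if either effort is zero.
\item Contact sets are finite. In a semi-pure equilibrium, the ratios of the mixer's efforts to her rival's lie in one contact set. If the tangent at \(1/u\) is strict for every positive \(u\in\Gamma(\sigma(c))\), the equilibrium set is \(\mathcal A(c)\).
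\item Every reward that arises with \(J\) battlefields also arises with \(J+1\).
\item If \(c=1\) and the tangent at one does not support \(\varphi\), both contestants mix in every equilibrium. If \(\mathrm M_\infty\) occurs at some \(c\), then at \(c=1\) there is an equilibrium \((F,F)\) in which \(F\) has infinite support and mean \(1/2\).
\item Under majority rule, equilibrium has form \(\mathrm{SP}_A\) if \(\theta_J\leq\rho<L\) and \(c\) is small. It has form \(\mathrm M_\infty\) if \(\rho<\theta_J\).
\end{enumerate}
\end{lemma}

In KL's numbering, part (i) is Lemma~1, Propositions~1--2, and Appendix~A.2. Part (ii) is Claim~2 and Proposition~4 with its proof. Part (iii), called \emph{degree elevation}, is Lemma~2. Part (iv) is Claim~1, Corollary~1, and Theorem~2 with the description that follows it. Part (v) is Theorem~3. We do not use KL's Theorem~1.

\section{Reward Curvature and Equilibrium Verification}\label{S3}

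We bound the number of intervals on which the reward is convex and show when they all lie on one side of equal effort. Together with a condition on the tangent at equal effort, these facts identify the equilibrium set. Appendix~\ref{A} gives the proofs.

\subsection{Counting Inflection Points}

Put \(w=r\log t\). Differentiation gives
\begin{equation}\label{eq:marginal}
t\varphi'(t)=rJ\sum_{n=1}^J(q_n-q_{n-1})\binom{J-1}{n-1}\frac{e^{(n-h)w}}{(2\cosh(w/2))^{2h}} .
\end{equation}
The terms \(n\) and \(J+1-n\) have equal coefficients. Hence
\begin{equation}\label{eq:S}
t\varphi'(t)=\frac{rS(w)}{(2\cosh(w/2))^{2h}},\qquad
S(w)=\sum_{j\in\{h-L,\ldots,h-1\}}b_j\cosh(jw),\qquad b_j\geq0 .
\end{equation}
Conversely, every nonzero vector \((b_j)\geq0\) is a positive multiple of one that comes from a schedule. A second differentiation gives
\begin{equation}\label{eq:f}
\frac{t\varphi''(t)}{\varphi'(t)}=r\,[f(w)-\rho],\qquad
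f(w)=\frac{S'(w)}{S(w)}-h\tanh(w/2).
\end{equation}
The function \(f\) is odd and does not depend on \(r\). In particular, \(\varphi''(1)<0\).

A \emph{convexity interval} is a connected component of \(\{t>0:\varphi''(t)>0\}\). Define
\[
\nu=\max\left\{0,\left\lceil\frac{L-\rho}2\right\rceil\right\}.
\]

\begin{proposition}[Curvature count]\label{prop:count}
For every schedule, \(\varphi''\) has at most \(2\nu\) zeros in each of \((0,1)\) and \((1,\infty)\), counted with multiplicity. Each of these two sets contains at most \(\nu\) convexity intervals.
\end{proposition}

The proof uses the variable \(x=\cosh w\). After multiplication by a positive factor, the curvature is a polynomial in \(x\) minus a completely monotone function. Its derivative of order \(2\nu\) is negative for each pair of prize steps separately, and hence for every schedule.

The count limits the size of contact sets. Between two consecutive contacts, \(\varphi\) lies strictly below the supporting line, so \(\varphi''>0\) somewhere. At a positive contact, \(\varphi''\leq0\). Therefore
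\begin{equation}\label{eq:gaps}
\text{each gap between consecutive contacts contains a convexity interval.}
\end{equation}

\subsection{Convexity on One Side of Equal Effort}

Set \(\rho_J^0=1\) for \(J\leq7\), \(\rho_8^0=3/2\), and \(\rho_J^0=(J-1)/4\) for \(J\geq9\).

\begin{proposition}[One-sided convexity]\label{prop:oneside}
If \(\rho\geq\rho_J^0\), every reward is concave on \((0,1]\) or concave on \([1,\infty)\).
\end{proposition}

Convexity for the leading contestant requires substantial weight on prize steps far from the middle of the schedule. Convexity for the trailing contestant requires the central steps to dominate. When battles are noisy enough, no schedule meets both requirements.

\subsection{The Tangent at Equal Effort}

The sweep rule has \(q_n=1/2\) for \(0<n<J\). It is the worst case for the tangent at one, and it leads to the constant
\begin{equation}\label{eq:kappa}
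\kappa_J=\min\left\{k\geq1:\ \left(\frac2{1+z}\right)^{J}\frac{z^J-1}J\leq\frac{z^k-1}k\ \text{ for all }z\geq1\right\}.
\end{equation}

\begin{lemma}[The tangent at one]\label{lem:tangent}
\leavevmode
\begin{enumerate}[(i)]
\item For every \(J\), \(\kappa_J\geq\rho_J^0\) and \(\kappa_J>\theta_J\). If \(J\leq6\), then \(\kappa_J=1\). If \(J\geq7\), then \(1<\kappa_J<L-2\).
\item If \(\rho\geq\kappa_J\), then for every schedule the tangent at one supports \(\varphi\) and does not touch it on \([0,1)\). If \(\rho<\kappa_J\), the tangent at one does not support the sweep reward.
\end{enumerate}
\end{lemma}

\begin{lemma}[Verification]\label{lem:verify}
Suppose the tangent at one supports \(\varphi\) and does not touch it on \([0,1)\). If \(\varphi\) is concave on \([1,\infty)\), the equilibrium set is \(\mathcal A(c)\) for every \(c\). If \(\varphi\) is concave on \((0,1]\), it is \(\mathcal B(c)\) for every \(c\).
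\end{lemma}

\begin{proposition}[Complete equilibrium set]\label{prop:set}
If \(\rho\geq\kappa_J\), then for every schedule and cost ratio the equilibrium set is \(\mathcal A(c)\) or \(\mathcal B(c)\), and every contact set has at most \(\nu+1\) elements.
\end{proposition}

\begin{proof}
Since \(\kappa_J\geq\rho_J^0\), Proposition~\ref{prop:oneside} applies. Lemmas~\ref{lem:tangent}(ii) and~\ref{lem:verify} then identify the equilibrium set. All convexity intervals lie on one side of one, so there are at most \(\nu\) of them by Proposition~\ref{prop:count}. Now use~\eqref{eq:gaps}.
\end{proof}

\section{Uniqueness and Multiplicity across Counts and Technologies}\label{S4}

\subsection{The Exact Frontier}

\begin{theorem}[Uniqueness frontier]\label{thm:frontier}
Let \(J\geq1\) and \(r\in(0,1]\).
\begin{enumerate}[(i)]
\item If \(J\leq2\lfloor1/r\rfloor+4\), every schedule and cost ratio has exactly one equilibrium. At most one contestant randomizes, and if she does, she uses two effort levels.
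\item If \(J\geq2\lfloor1/r\rfloor+5\), some schedule has a continuum of equilibria at every cost ratio in a nonempty open interval.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (i)]
The hypothesis is equivalent to \(\rho\geq L-2\). Thus \(\nu\leq1\), and \(\rho\geq\kappa_J\) by Lemma~\ref{lem:tangent}(i). Proposition~\ref{prop:set} fixes one contestant's effort across all equilibria. It confines the other's to at most two levels and prescribes her mean, which determines her lottery.
\end{proof}

Part (ii) is proved in Section~\ref{S4:sharp}.

\subsection{The Number of Effort Levels}

\begin{theorem}[Complexity of one-sided mixing]\label{thm:levels}
Let \(J\geq1\) and \(r\in(0,1]\).
\begin{enumerate}[(i)]
\item In every semi-pure equilibrium, the mixer uses at most \(\nu+1\) effort levels weakly below her rival's effort and at most \(\nu+1\) weakly above it. She uses at most \(2\nu+1\) levels in all, and at most \(\nu+1\) in all if \(\rho\geq\rho_J^0\).
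\item Suppose \(1/r\) is an integer and \(\nu\geq1\). For some schedule and an open interval of cost ratios, the equilibrium set is a polytope of dimension \(\nu-1\). In its relative interior, \(A\) is pure and \(B\) uses \(\nu+1\) effort levels, all below \(A\)'s effort.
\end{enumerate}
\end{theorem}

Part (i) follows from Lemma~\ref{lem:KL}(ii), property~\eqref{eq:gaps}, and Propositions~\ref{prop:count} and~\ref{prop:oneside}. Part (ii) needs a construction.

\subsection{Constructions and Sharpness}\label{S4:sharp}

\begin{proposition}[Schedules with many contacts]\label{prop:construct}
Suppose that either
\begin{enumerate}[(i)]
\item \(\rho\) is an integer, \(N\geq1\), and \(J=2\rho+4N-3\); or
\item \(\rho\) is not an integer, \(N=2\), and \(J=2\lfloor\rho\rfloor+5\).
\end{enumerate}
Then some schedule has a contact set \(\{t_0<\cdots<t_N\}\subset[0,1)\) and a reward that is concave on \([t_N,\infty)\).
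\end{proposition}

Appendix~\ref{B} proves the proposition. Both constructions first make the marginal reward constant to high order at one point and then split that point into several contacts. For integer \(\rho\), the point is \(t=0\) and the schedule is a mixture of majority rules. For other \(\rho\), the point is positive, and the main task is to show that the resulting prize increments are nonnegative.

We use the following observation here and in Appendix~\ref{A}.
\begin{equation}\label{eq:strict}
\begin{gathered}
\text{If the tangent at \(u>0\) supports \(\varphi\) and \(\varphi\) is concave on \([u,\infty)\),}\\
\text{then the tangent at every \(t>u\) is strict.}
\end{gathered}
\end{equation}
On \([u,\infty)\), this is strict concavity. On \([0,u]\), the tangent at \(t\) lies strictly above the tangent at \(u\), because it is higher at \(u\) and has a smaller slope. The same argument covers \(0<t<u\) when \(\varphi\) is concave on \((0,u]\).

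\begin{proof}[Proof of Theorems~\ref{thm:frontier}(ii) and~\ref{thm:levels}(ii)]
Take a schedule from Proposition~\ref{prop:construct} and any \(c\in(t_0,t_N)\). The reciprocal of each positive contact exceeds \(t_N\), so its tangent is strict by~\eqref{eq:strict}. By Lemma~\ref{lem:KL}(ii), the equilibria correspond to the lotteries on \(\{t_0,\ldots,t_N\}\) with mean \(c\). These form a polytope of dimension \(N-1\) whose relative interior consists of the lotteries with full support. Degree elevation carries this equilibrium set to every larger \(J\).

Taking \(N=2\) proves Theorem~\ref{thm:frontier}(ii). For Theorem~\ref{thm:levels}(ii), take \(N=\nu\). This is allowed because \(\rho+2\nu-1\leq L\), so \(2\rho+4\nu-3\leq2L-1\leq J\).
\end{proof}

\section{Exact Thresholds for the Equilibrium Forms}\label{S5}

\subsection{Which Forms Can Occur}

Call a form \emph{attainable} at \((J,r)\) if it occurs for some schedule and cost ratio. KL list the forms that occur for each \(J\) when \(r\) is free to vary. We determine them for each pair \((J,r)\). The last constant we need is the maximum on \([0,\infty)\) of the function \(f\) of the sweep rule:
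\begin{equation}\label{eq:beta}
\beta_J=\max_{w\geq0}\bigl\{(h-1)\tanh((h-1)w)-h\tanh(w/2)\bigr\}.
\end{equation}

\begin{theorem}[Attainable forms]\label{thm:forms}
Let \(J\geq1\) and \(r\in(0,1]\). Form \(\mathrm P\) is always attainable, and
\begin{enumerate}[(i)]
\item \(\mathrm{SP}_A\) is attainable if and only if \(1/r<L\);
\item \(\mathrm{SP}_B\) is attainable if and only if \(1/r<\beta_J\);
\item \(\mathrm M_f\) is attainable if and only if \(1/r<\kappa_J\);
\item \(\mathrm M_\infty\) is attainable if and only if \(1/r<\theta_J\).
\end{enumerate}
\end{theorem}

Appendix~\ref{C} gives the proof. Part (i) and the sufficiency in part (iv) follow from FKL and KL. The other assertions are new.

The theorem reduces two questions about all schedules and costs to questions about single games. Some game has two-sided mixing exactly when the equal-cost sweep game does. Some game has infinite supports exactly when the equal-cost majority game does. For \(J\geq7\), Lemma~\ref{lem:tangent}(i) gives
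\[
1<\theta_J<\kappa_J<L-2<L .
\]
As \(r\) rises, one-sided mixing, multiplicity, two-sided mixing, and infinite supports therefore become possible in that order, at four distinct thresholds.

\subsection{Uniqueness for Almost Every Schedule}

Normalized schedules form a simplex, which we equip with Lebesgue measure. If a null set of schedules is ignored, the conclusion of Theorem~\ref{thm:frontier}(i) extends exactly to the threshold for two-sided mixing.

\begin{corollary}[Generic frontier]\label{cor:generic}
If \(1/r\geq\kappa_J\), then for almost every schedule equilibrium is unique at every cost ratio, with at most one mixer and at most two effort levels. If \(1/r<\kappa_J\), both contestants mix at \(c=1\) for a nonempty open set of schedules.
\end{corollary}

The proof, also in Appendix~\ref{C}, shows that each ray from the proportional schedule contains only countably many schedules with three contacts on one line.

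\section{Discussion and Conclusion}\label{S6}

\subsection{Discriminatory Power above One}

The restriction \(r\leq1\) omits no case of guaranteed uniqueness with \(J\geq2\). For \(r>1\), proportional prizes, and small \(c\), KL (Section~6.1) obtain an equilibrium by drawing battlefield efforts independently from a scaled one-battle mixed equilibrium. Payoffs are then additive across battlefields, so perfectly correlated draws give a second equilibrium.

\subsection{Concluding Remarks}

The quantity \(\lceil J/2\rceil-1/r\) governs both purity and uniqueness. Purity is guaranteed exactly when it is at most zero, as FKL showed. Uniqueness is guaranteed exactly when it is at most two. The sweep and majority rules determine the thresholds for the other equilibrium forms.

Two questions remain open. First, Theorem~\ref{thm:levels} gives the exact maximal support size of a sole mixer when \(\rho\) is an integer at least \(\rho_J^0\), but we do not determine that maximum for all \((J,r)\). Second, we do not know whether equilibrium is unique for almost every schedule once two-sided mixing is possible.

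\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs for Section~\ref{S3}}\label{A}

\subsection{The Curvature Count}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By degree elevation, assume \(J=2L\). Then \(h=L+\frac12\), and the frequencies in~\eqref{eq:S} are \(j=i+\frac12\) with \(0\leq i\leq L-1\). For \(w>0\), put \(x=\cosh w\). The Chebyshev polynomials of the third and fourth kinds are
\begin{align*}
V_i(x)&=\frac{\cosh(jw)}{\cosh(w/2)}=\sum_{k=0}^i\binom{i+k}{2k}(2x-2)^k,\\
W_i(x)&=\frac{\sinh(jw)}{\sinh(w/2)}=\sum_{k=0}^i\frac{j}{k+\frac12}\binom{i+k}{2k}(2x-2)^k .
\end{align*}
These standard expansions follow from the cases \(i=0,1\) and the common recurrence \(U_{i+1}=2xU_i-U_{i-1}\). Let \(R_j(x)=e^{-jw}/\sinh(w/2)\). Since \(\cosh(jw)=\sinh(jw)+e^{-jw}\),
\[
H_\pm(x):=\frac{S(w)\,[\pm f(w)-\rho]}{\sinh(w/2)}
=\sum_jb_j\bigl[(\pm j-\rho)W_i(x)\mp hV_i(x)-\rho R_j(x)\bigr].
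\]
By~\eqref{eq:f} and the oddness of \(f\), the zeros of \(H_+\) and \(H_-\) on \(x>1\) correspond, with multiplicity, to the zeros of \(\varphi''\) on \((1,\infty)\) and \((0,1)\) respectively. We show that \(H_\pm^{(2\nu)}<0\) on \(x>1\).

\emph{The remainder.} A function is completely monotone if its \(n\)th derivative has weakly the sign \((-1)^n\) for every \(n\geq0\). Products preserve this property, so \(dw/dx=(x-1)^{-1/2}(x+1)^{-1/2}\) has it. The function \(g=e^{-jw}\) satisfies \(g'=-j(dw/dx)g\), so it has the property by Leibniz's rule and induction. Since \(R_j=g\sqrt{2/(x-1)}\), every derivative of \(R_j\) of even order is strictly positive.

\emph{The polynomial part.} Only powers \((2x-2)^k\) with \(2\nu\leq k\leq i\) survive \(2\nu\) differentiations. The coefficient of such a power in the \(j\)th bracket is \(\binom{i+k}{2k}\) times
\[
\frac{j(j-\rho)}{k+\frac12}-h\quad\text{for }H_+,
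\qquad
h-\frac{j(j+\rho)}{k+\frac12}\quad\text{for }H_- .
\]
Recall that \(2\nu\geq L-\rho\). The first expression is negative because \(j-\rho<L-\rho\leq k\) and \(j<h\). The second is nonpositive because \(j\geq k+\frac12\) and \(j+\rho\geq2\nu+\frac12+\rho\geq h\).

Thus \(H_\pm^{(2\nu)}<0\), and Rolle's theorem allows at most \(2\nu\) zeros on each side. Suppose one side contains \(n\) convexity intervals. None has one as an endpoint, and at most one endpoint is \(0\) or \(\infty\). The other endpoints are zeros of \(\varphi''\), and a shared endpoint is a multiple zero. Hence \(2n-1\leq2\nu\), so \(n\leq\nu\).
\end{proof}

\subsection{One-Sided Convexity}

We need a classical variant of Descartes' rule of signs.

\begin{lemma}\label{lem:cosh}
Let \(g(w)=\sum_j\gamma_j\cosh(jw)\) be a finite nonempty sum with distinct real frequencies \(j\geq0\) and nonzero coefficients. The number of distinct positive zeros of \(g\) is at most the number of sign changes of \((\gamma_j)\), ordered by frequency.
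\end{lemma}

\begin{proof}
With no sign change there is no zero. Otherwise choose \(\lambda\) strictly between two consecutive frequencies whose coefficients have opposite signs. The function \(Y=g'\cosh(\lambda w)-\lambda g\sinh(\lambda w)\) vanishes at zero. By Rolle's theorem for \(g/\cosh(\lambda w)\), it also vanishes between any two positive zeros of \(g\). Hence \(g''-\lambda^2g=Y'/\cosh(\lambda w)\) has at most one positive zero fewer than \(g\). Its coefficients \((j^2-\lambda^2)\gamma_j\) have exactly one sign change fewer, and induction applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oneside}]
By degree elevation, assume \(J\geq7\). Write \(\rho_0=\rho_J^0\), \(a=h-1\), and \(\mu=S'/S\), so that \(0\leq\mu<a\) on \([0,\infty)\). If the conclusion fails, \eqref{eq:f} gives \(w_1,w_2>0\) with
\begin{equation}\label{eq:both}
f(w_1)>\rho_0,\qquad f(w_2)<-\rho_0 .
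\end{equation}

\paragraph{Step 1: \(w_1<w_2\).}
Let \(J\geq9\), so that \(a=2\rho_0\). The second inequality in~\eqref{eq:both} gives \(h\tanh(w_2/2)>\rho_0\). Hence \(f(w)<a-\rho_0=\rho_0\) for all \(w\geq w_2\), and so \(w_1<w_2\).

Let \(J\in\{7,8\}\). Since \(\mu'=S''/S-\mu^2\leq a^2-\mu^2\), the function
\[
Z(w)=e^{-2aw}\,\frac{a+\mu(w)}{a-\mu(w)}
\]
is nonincreasing. Put \(z_i=e^{w_i}\), so that \(\tanh(w_i/2)=(z_i-1)/(z_i+1)\). For \(J=7\), \eqref{eq:both} gives \(z_1<3\), \(z_2>5/3\), and
\[
Z(w_1)>\frac4{z_1^5(3-z_1)}>\frac4{49},\qquad
Z(w_2)<\frac{3z_2-1}{4z_2^6}<\frac34\left(\frac35\right)^5<\frac4{49}.
\]
For \(J=8\), it gives \(z_1<13/5\), \(z_2>2\), and
\[
Z(w_1)>\frac{19z_1+1}{z_1^7(13-5z_1)}>\frac{19}{228},\qquad
Z(w_2)<\frac{13z_2-5}{z_2^7(z_2+19)}<\frac1{64}.
\]
Here we used that \(z^5(3-z)\) peaks at \(5/2\), below \(49\), and that \(z^6(13-5z)\) peaks at \(78/35\), below \(228\). In both cases \(Z(w_1)>Z(w_2)\), so \(w_1<w_2\).

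\paragraph{Step 2: A comparison function.}
We find \(S_0\) such that \(f_0=S_0'/S_0-h\tanh(w/2)\) satisfies \(|f_0|\leq\rho_0\) for \(w>0\).

For \(J\geq9\), take \(S_0=\cosh(\alpha w)\) with \(\alpha=h-\rho_0=\rho_0+1\geq3\). Then \(f_0\geq(\alpha-h)\tanh(w/2)\geq-\rho_0\). With \(\tau=h\tanh(w/2)\), the bound \(f_0\leq\rho_0\) is equivalent to
\[
\tau+\frac{2\alpha}{1+e^{2\alpha w}}\geq1 .
\]
This is clear if \(\tau\geq1\). Otherwise \(\tanh(w/2)<1/5\), which gives \(w\leq\frac{25}{12}\tanh(w/2)\). Since \(2\alpha=h+1\leq\frac65h\), we obtain \(2\alpha w\leq\frac52\tau\). If \(\tau\leq3/5\), the fraction is at least \(6/(1+e^{3/2})>1\). If \(3/5<\tau<1\), it is at least \(6/(1+e^{5/2})>2/5\). The bound follows.

For \(J\in\{7,8\}\), take \(S_0=\cosh(aw)+\lambda\cosh((a-1)w)\), with \(\lambda=8\) and \(\lambda=13\) respectively. With \(z=e^w\), expansion gives
\[
4z^h(1+z)S_0\,(f_0-\rho_0)=
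\begin{cases}
-4z^3(28-20z^3+9z^4+z^5),&J=7,\\
-z-6z^2-5z^9-13z^3(17-11z^4+6z^5),&J=8.
\end{cases}
\]
For \(z>0\), the function \(20z^3-9z^4\) peaks at \(5/3\), below \(24\), and \(11z^4-6z^5\) peaks at \(22/15\), below \(11\). So \(f_0<\rho_0\) on the whole real line. Oddness gives \(|f_0|<\rho_0\).

\paragraph{Step 3: A contradiction.}
The derivative of \(\log(S/S_0)\) is \(f-f_0\). It is positive at \(w_1\) and negative at \(w_2>w_1\). Hence, for some \(\gamma>0\), the function \(g=S-\gamma S_0\) is negative at \(w_1\) and \(w_2\) and positive somewhere between them.

Negative coefficients of \(g\) occur only at the frequencies of \(S_0\), so they form a single block. The coefficients thus have at most two sign changes. Since \(g\) has two positive zeros, Lemma~\ref{lem:cosh} forces the pattern \(+,-,+\). Then \(g\) is positive for large \(w\) and has a third zero beyond \(w_2\). This contradicts the lemma.
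\end{proof}

\subsection{The Tangent at One and Verification}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Let \(K(w)=t\varphi'(t)/\varphi'(1)\), an even function. Comparing each frequency in~\eqref{eq:S} with the smallest and the largest gives
\begin{equation}\label{eq:K}
\cosh^{-2L}(w/2)\leq K(w)\leq K_J(w):=\frac{\cosh((h-1)w)}{\cosh^{2h}(w/2)} .
\end{equation}
The sweep rule has \(K=K_J\). An antiderivative of \(K_J\) is \(2\sinh(Jw/2)/(J\cosh^J(w/2))\). With \(z=e^w\), the condition in~\eqref{eq:kappa} therefore reads
\begin{equation}\label{eq:kappa2}
\int_0^wK_J(s)\,ds\leq\int_0^we^{ks}\,ds\qquad\text{for all }w\geq0 .
\end{equation}
The set of such \(k\) is closed and upward closed. It contains \(\beta_J\), because \((\log K_J)'\leq\beta_J\) on \([0,\infty)\). Thus \(\kappa_J\) is well defined, and
\begin{equation}\label{eq:kappabeta}
\kappa_J\leq\max\{1,\beta_J\}.
\end{equation}
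The addition formula for \(\cosh\) gives \(K_J\leq K_{J+1}\), so \(\kappa_J\) is nondecreasing in \(J\).

\emph{Part (i): upper bounds.} Put \(z=1+y\) with \(y>0\). For \(J=6\) and \(k=1\), the inequality in~\eqref{eq:kappa} follows from
\[
3(1+z)^5-32(1+z^2+z^4)=y\bigl[y^2(y-1)^2+(2y^4-9y^2+48)+16y\bigr]>0 .
\]
So \(\kappa_J=1\) for \(J\leq6\). Next, \(K_8=256(z+z^8)/(1+z)^9<z^2\), because the coefficients of \(z(1+z)^9-256(1+z^7)\) in ascending powers of \(y\) are
\[
0,\ 1024,\ 1536,\ 1024,\ 448,\ 672,\ 896,\ 560,\ 162,\ 19,\ 1 .
\]
Also \(K_{J+2}\leq e^wK_J\) for \(w\geq0\). For \(J\geq7\) and \(w>0\), it follows that \(K_J(w)\leq K_{2L}(w)<e^{(L-2)w}\). The function \(w^{-1}\log K_J(w)\) tends to \(0\) at zero and to \(-1\) at infinity, so its supremum is below \(L-2\). As \(L-2>1\), we get \(\kappa_J<L-2\).

\emph{Part (i): lower bounds.} At \(z=3\), the two sides of the inequality in~\eqref{eq:kappa} are \((3^J-1)/(J2^J)\) and \((3^k-1)/k\). The inequality fails at \((J,k)=(7,5/4)\), \((8,3/2)\), and \((9,2)\). Indeed, the left sides exceed \(2.4\), \(3\), and \(4\) respectively, and the right sides do not. For \(J\geq9\), raising \(J\) by one multiplies the left side by at least \(\frac32\cdot\frac9{10}=1.35\). Raising \(k\) by \(1/4\) multiplies the right side, which equals \(\int_1^3s^{k-1}ds\), by at most \(3^{1/4}<1.35\). Hence \(\kappa_7>5/4\), \(\kappa_8>3/2\), and \(\kappa_J>(J-1)/4\) for \(J\geq9\).

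Finally, \(\theta_J\leq15/16\) for \(J\leq6\), and \(\theta_7=\theta_8=35/32\). For \(J\geq9\), we have \(\binom{2L}L4^{-L}\leq63/256\), so \(\theta_J<L/4\leq(J-1)/4\). Thus \(\theta_J<\kappa_J\) in all cases.

\emph{Part (ii).} At \(t=e^{\rho w}\), the tangent at one exceeds \(\varphi\) by
\[
\rho\varphi'(1)\int_0^w\bigl[e^{\rho s}-K(s)\bigr]ds .
\]
By~\eqref{eq:K} and~\eqref{eq:kappa2}, this is nonnegative for all \(w\geq0\) if \(\rho\geq\kappa_J\). If \(\rho<\kappa_J\), it is negative somewhere under the sweep rule.

Now let \(\rho\geq\kappa_J\) and \(t=e^{-\rho w}\) with \(0<w\leq\infty\). The gap is at least \(\rho\varphi'(1)D(w)\), where
\[
D(w)=\int_0^w\bigl[\cosh^{-2L}(s/2)-e^{-\rho s}\bigr]ds .
\]
The integrand has the sign of \(\rho s-2L\log\cosh(s/2)\), a concave function that starts from zero with positive slope. So \(D\) first increases and then possibly decreases. Since \(D(\infty)=1/\theta_J-1/\rho>0\), the gap is positive on all of \([0,1)\).
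\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:verify}]
Suppose \(\varphi\) is concave on \([1,\infty)\). Then the tangent at one is strict, and by~\eqref{eq:strict} so is the tangent at every \(t>1\). A contact above one would thus be the only element of its contact set. Since \(\min\Gamma(\sigma(c))\leq c\leq1\), we have \(\Gamma(\sigma(c))\subset[0,1]\). All reciprocal tangents are therefore strict, and Lemma~\ref{lem:KL}(ii) applies.

Suppose instead that \(\varphi\) is concave on \((0,1]\). The tangent at every \(t\in(0,1)\) is then strict. The tangent at one need not be, so we repeat KL's averaging argument. Let \(\sigma=\sigma(1/c)\leq\sigma(1)=\varphi'(1)\). On \([0,1]\), the supporting line of slope \(\sigma\) lies weakly above the tangent at one. Hence \(\Gamma(\sigma)\subset[1,\infty)\).

Take a profile in \(\mathcal B(c)\). Contestant \(A\)'s payoff from ratio \(t\) is \(\varphi(t)-\sigma t\), so she is best responding. If \(B\) multiplies her effort by \(s\geq0\), the tangents at \(1/T\), which have slopes \(T^2\sigma\), give
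\[
\E\bigl[\varphi(s/T)-\varphi(1/T)\bigr]\leq\sigma(s-1)\E[T]=(s-1)\sigma/c .
\]
The right side is her change in cost, so the profile is an equilibrium.

If \(c<1\), then \(T>1\) with positive probability, and the inequality is strict for \(s\neq1\). Interchangeability then gives \(X_B=\sigma/c\) in every equilibrium. Optimality for \(A\) and cost balance put that equilibrium in \(\mathcal B(c)\).

If \(c=1\), then \(\mathcal B(c)\) consists of the pure profile \((\sigma,\sigma)\). Any equilibrium strategy of either contestant forms an equilibrium with the rival effort \(\sigma\). Its ratios lie in \(\Gamma(\sigma)\subset[1,\infty)\) and have mean one, so it is the pure effort \(\sigma\).
\end{proof}

\section{Proofs for Section~\ref{S4}}\label{B}

Multiplying a reward by a positive constant changes neither its collection of contact sets nor its concavity. In this appendix we therefore construct rewards up to such a constant, chosen so that the supporting line has slope one.

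\subsection{Integer Values of \(1/r\)}

\begin{proof}[Proof of Proposition~\ref{prop:construct}(i)]
Here \(L=\rho+2N-1\) and \(\nu=N\). Put \(z=t^r\) and \(y=z/(1+z)^2\). For \(\rho\leq n\leq L\), define \(\Phi_n\) by \(\Phi_n(0)=0\) and \(t\Phi_n'(t)=y^n\). By~\eqref{eq:S}, \(\Phi_n\) is a multiple of the majority reward for \(2n-1\) battlefields. By degree elevation, \(\varphi=\sum_{n=\rho}^L\alpha_n\Phi_n\) is a multiple of a \(J\)-battlefield reward whenever all \(\alpha_n>0\). It is concave on \([1,\infty)\), because \(y\) decreases there.

\paragraph{Step 1: Interpolation.}
Lagrange inversion of \(z=y(1+z)^2\) gives
\begin{equation}\label{eq:lagrange}
t=z^\rho=\sum_{n\geq\rho}\alpha_n^0y^n,\qquad
\alpha_n^0=\frac\rho n\binom{2n}{n-\rho}>0\qquad(0\leq t<1).
\end{equation}
As a function of \(z\), each \(\Phi_n(t)/t\) is analytic at zero, with leading term \((\rho/n)z^{n-\rho}\). We choose the \(2N\) coefficients \(\alpha_n\) so that \(\varphi(t)/t-1\) has double zeros at \(z=\delta,2\delta,\ldots,N\delta\).

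Write these linear conditions as the vanishing of the divided differences of orders \(0,\ldots,2N-1\). As \(\delta\downarrow0\), the system converges to the nonsingular triangular system \(\varphi(t)/t=1+O(z^{2N})\). Integrating~\eqref{eq:lagrange} against \(dt/t\) shows that the limit system is solved by \(\alpha_n=\alpha_n^0\). For small \(\delta\), there is therefore a solution with all \(\alpha_n>0\). Put \(t_i=(i\delta)^\rho<1\) for \(0\leq i\leq N\).

\paragraph{Step 2: Global support.}
The function \(\varphi(t)-t\) vanishes at \(t_0=0\) and has double zeros at \(t_1,\ldots,t_N\). Hence \(\varphi'-1\) vanishes at \(t_1,\ldots,t_N\) and at a point of each \((t_{i-1},t_i)\). By~\eqref{eq:lagrange}, for \(0<t<1\),
\[
y^{-\rho}\,t\,[\varphi'(t)-1]=\sum_{n=\rho}^L(\alpha_n-\alpha_n^0)y^{n-\rho}-\sum_{n>L}\alpha_n^0y^{n-\rho}.
\]
The derivative of order \(2N\) of the right side with respect to \(y\) is negative. So the \(2N\) zeros just found are simple, there are no others in \((0,1)\), and \(\varphi'-1\) is negative before the first and after the last. It follows that \(\varphi(t)\leq t\) on \([0,1]\), with equality exactly at \(t_0,\ldots,t_N\), and that \(\varphi''(t_N)<0\).

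Rolle's theorem gives \(2N-1\) zeros of \(\varphi''\) below \(t_N\). Proposition~\ref{prop:count} leaves at most one in \((t_N,1)\), counted with multiplicity. Since \(\varphi''\) is negative at both ends of this interval, there is none. Thus \(\varphi\) is concave on \([t_N,\infty)\), and the contacts are exactly \(t_0,\ldots,t_N\).
\end{proof}

\subsection{Noninteger Values of \(1/r\)}

\begin{proof}[Proof of Proposition~\ref{prop:construct}(ii)]
Here \(h=L=\lfloor\rho\rfloor+3\geq4\) and \(\nu=2\). Put \(\varepsilon=L-2-\rho\in(0,1)\). If \(P\) is a cubic with positive coefficients, then \(S(w)=P(\cosh w)\) is a positive combination of \(\cosh(jw)\), \(j=0,1,2,3\). By~\eqref{eq:S}, it defines a multiple of a reward, which we scale so that for \(0<t<1\)
\[
\varphi'(t)=\frac{P(x)}{G(x)},\qquad x=\cosh w,\qquad
G(x)=(1+x)^L\bigl(x-\sqrt{x^2-1}\bigr)^\rho .
\]
Let \(P_x(y)=\sum_{k=0}^3\pi_k(x)y^k\) be the cubic Taylor polynomial of \(G\) at \(x>1\). Steps 1 and 2 find a point at which \(G^{(4)}\) changes sign and all four \(\pi_k\) are positive.

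\paragraph{Step 1: A Taylor polynomial with positive coefficients.}
With \(v=1/x\),
\[
\frac{xG'(x)}{G(x)}=2+\varepsilon-\eta(v),\qquad
\eta(v)=\frac{Lv}{1+v}+\rho\left(\frac1{\sqrt{1-v^2}}-1\right).
\]
The function \(\eta\) increases from \(0\) to \(\infty\) on \([0,1)\). Define \(v_*\) by \(\eta(v_*)=\varepsilon\), and put \(x_*=1/v_*\).

For \(0<v\leq v_*\), we have \(Lv/(1+v)<1\). This gives \(v<1/3\) and \(\rho/L<1-2/L<(1-v)/(1+v)\). Consequently
\[
\frac{(1+v)^3}L\,\eta''(v)
=-2+\frac\rho L\,\frac{(1+v)^3(1+2v^2)}{(1-v^2)^{5/2}}
<-2+\frac{(1+v)(1+2v^2)}{(1-v^2)^{3/2}}
<-2+\frac{11}{4\sqrt2}<0 .
\]
Let \(d_1=v\eta'\) and \(d_2=v(v\eta')'=d_1+v^2\eta''\), both evaluated at \(v_*\). The concavity just proved gives \(d_2<d_1<\eta(v_*)<1\). Also \(d_2>0\), because both terms of \(v\eta'=Lv(1+v)^{-2}+\rho v^2(1-v^2)^{-3/2}\) have positive derivatives on \((0,1)\).

The derivative of \(\log G(x_*e^s)\) in \(s\) is \(2+d_1s-d_2s^2/2+O(s^3)\). With \(\omega_k=\pi_k(x_*)x_*^k/G(x_*)\), it follows that
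\[
\sum_{k=0}^3\omega_ke^{(k-2)s}=1+\frac{d_1}2s^2-\frac{d_2}6s^3+O(s^4).
\]
Matching the four coefficients yields
\[
\omega_0=\frac{d_2}6,\qquad\omega_1=\frac{d_1-d_2}2,\qquad
\omega_2=1-d_1+\frac{d_2}2,\qquad\omega_3=\frac{3d_1-d_2}6 .
\]
All four are positive, since \(0<d_2<d_1<1\).

\paragraph{Step 2: Moving to a sign change of \(G^{(4)}\).}
Near \(x=1\), we have \(G=G_1-\sqrt{x-1}\,G_2\) with \(G_1,G_2\) analytic and \(G_2(1)>0\). So \(G^{(4)}>0\) just above one. Near infinity, \(G=x^{2+\varepsilon}G_3(1/x)\) with \(G_3\) analytic and \(G_3(0)>0\). Since \(0<\varepsilon<1\), we get \(G^{(4)}<0\) for large \(x\).

If \(G^{(4)}\) is positive immediately to the right of \(x_*\), let \(x_0\) be its first sign change to the right of \(x_*\). Otherwise let \(x_0\) be its nearest sign change weakly to the left. From \(\partial_xP_x(y)=G^{(4)}(x)(y-x)^3/6\), we obtain
\[
\pi_1'(x)=x^2G^{(4)}(x)/2,\qquad\pi_3'(x)=G^{(4)}(x)/6 .
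\]
So \(\pi_1\) and \(\pi_3\) do not decrease as \(x\) moves from \(x_*\) to \(x_0\), and they stay positive.

Suppose \(\pi_0\) or \(\pi_2\) reaches zero along the way, and let \(\bar x\) be the first point where this happens. Then \(P=P_{\bar x}\) has nonnegative coefficients and \(\pi_3>0\). Since \(P/G-1\) has a zero of order at least four at \(\bar x\), the function
\[
H(y)=-(1+y)G(y)\left(\frac PG\right)'(y)=LP(y)-(1+y)P'(y)-\rho P(y)\sqrt{\frac{y+1}{y-1}}
\]
has a zero of order at least three there. For \(y>1\), the square root equals \((1+y^{-1})(1-y^{-2})^{-1/2}=1+\sum_{n\geq1}\gamma_ny^{-n}\), with all \(\gamma_n>0\). Set \(\pi_k=0\) for \(k\notin\{0,1,2,3\}\). For \(k\leq3\), the coefficient of \(y^k\) in \(H\) is
\[
(2+\varepsilon-k)\pi_k-(k+1)\pi_{k+1}-\rho\sum_{n\geq1}\gamma_n\pi_{k+n}.
\]
It is negative for \(k=3\), for every \(k<0\), and for the \(k\in\{0,2\}\) with \(\pi_k=0\). The remaining two indices are adjacent, so the sequence has at most two sign changes. By Descartes' rule for power series \citep[Part~V, Chapter~1]{PS}, the number of positive zeros inside the interval of convergence, counted with multiplicity, is at most the number of sign changes. Applied to \(y^{-3}H(y)\) as a series in \(1/y\), this excludes a triple zero. Hence all coefficients of \(P_{x_0}\) are positive.

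\paragraph{Step 3: Three points with a common tangent.}
Write \(t(x)=(x-\sqrt{x^2-1})^\rho\). Fix a small \(\delta>0\), and let \(|\xi-x_0|\leq2\delta\). For a cubic \(P\), define
\[
I_-=\int_{\xi-\delta}^{\xi}(G-P)\frac{|t'|}G\,dx,\qquad
I_+=\int_{\xi}^{\xi+\delta}(G-P)\frac{|t'|}G\,dx .
\]
Exactly one cubic agrees with \(G\) at \(\xi-\delta,\xi,\xi+\delta\) and has \(I_-=0\). Indeed, a nonzero cubic vanishing at these three nodes has constant sign on \((\xi-\delta,\xi)\). The solution depends continuously on \(\xi\).

Because \(I_-=0\), the function \(G-P\) has a fourth zero \(\xi'\in(\xi-\delta,\xi)\). For \(x\in(\xi,\xi+\delta)\), the interpolation error formula gives
\[
G(x)-P(x)=\frac{G^{(4)}(\zeta)}{24}(x-\xi+\delta)(x-\xi')(x-\xi)(x-\xi-\delta)
\]
for some \(\zeta\in(\xi-\delta,\xi+\delta)\). Thus \(I_+\) has opposite signs at \(\xi=x_0-2\delta\) and \(\xi=x_0+2\delta\). Choose \(\xi\) between them with \(I_+=0\).

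As \(\delta\downarrow0\), all four interpolation nodes tend to \(x_0\), so \(P\to P_{x_0}\). For small \(\delta\), the cubic \(P\) has positive coefficients and defines a multiple \(\varphi\) of a reward. Let \(0<t_0<t_1<t_2<1\) be the images of \(\xi+\delta,\xi,\xi-\delta\). Then \(\varphi'(t_i)=1\) for each \(i\), and \(I_\pm=0\) says that \(\varphi(t)-t\) takes the same value at the three points.

\paragraph{Step 4: Global support.}
Rolle's theorem gives five zeros of \(\varphi'-1\) in \([t_0,t_2]\), and hence four zeros of \(\varphi''\) in \((t_0,t_2)\). By Proposition~\ref{prop:count}, these four are simple and there are no others in \((0,1)\). Since \(\varphi''(1)<0\), the signs of \(\varphi''\) on \((0,1]\) are \(-,+,-,+,-\). The signs of \(\varphi'-1\) are then \(+,-,+,-,+,-\). So \(t_0,t_1,t_2\) are exactly the maximizers of \(\varphi(t)-t\) on \([0,1]\).

Finally, \(\rho\geq\rho_J^0\). This is immediate for \(J=7\). For \(J\geq9\), it follows from \((J-1)/4=\lfloor\rho\rfloor/2+1\leq\lfloor\rho\rfloor\). Because \(\varphi\) is not concave on \((0,1]\), Proposition~\ref{prop:oneside} makes it concave on \([1,\infty)\). It is therefore concave on \([t_2,\infty)\), and the contacts are exactly \(t_0,t_1,t_2\).
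\end{proof}

\section{Proofs for Section~\ref{S5}}\label{C}

\subsection{Attainable Forms}

\begin{lemma}[Maximal marginal reward]\label{lem:peak}
For every schedule and \(t>0\), we have \(t\varphi'(t)\leq r\theta_J/2\). The inequality is strict if \(t\neq1\).
\end{lemma}

\begin{proof}
By~\eqref{eq:marginal} and symmetry, \(t\varphi'(t)/r\) is an average, with weights \(q_n-q_{n-1}\), of the values \(k(|n-h|,|w|)\), where
\[
k(j,w)=\frac{\cosh(jw)}{\mathrm B(h-j,h+j)\,(2\cosh(w/2))^{2h}}
\]
and \(\mathrm B\) is Euler's beta function. Let \(j\) range over the real interval \([h-L,h-1]\) and \(w\) over \([0,\infty)\). Since \(k\to0\) uniformly as \(w\to\infty\), a maximizer exists.

Suppose a maximizer has \(j>h-L\). The condition \(\partial_wk=0\), which also holds at \(w=0\), gives \(h\tanh(w/2)=j\tanh(jw)<j\). Hence \(w<\log[(h+j)/(h-j)]\). The digamma function \(\psi\) satisfies \(\psi'(s)=\sum_{n\geq0}(s+n)^{-2}>1/s\). Therefore
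\[
\partial_j\log k=w\tanh(jw)-\psi(h+j)+\psi(h-j)<w-\log\frac{h+j}{h-j}<0,
\]
which contradicts maximality. So every maximizer has \(j=h-L\). For either parity of \(J\), we have \(k(h-L,w)=\frac12\theta_J\cosh^{-2L}(w/2)\), and this is maximized only at \(w=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The proportional schedule \(q_n=n/J\) has the strictly concave reward \(\varphi^{\mathrm{pr}}(t)=t^r/(1+t^r)\). It attains \(\mathrm P\) by Lemma~\ref{lem:verify}.

\emph{Part (i).} If \(\rho\geq L\), then \(\nu=0\), and Theorem~\ref{thm:levels}(i) excludes semi-pure equilibria. If \(\rho<L\), put \(L'=\lfloor\rho\rfloor+1\geq2\) and \(J'=2L'-1\leq J\). Then \(\theta_{J'}\leq L'/2\leq\rho<L'\). Lemma~\ref{lem:KL}(v) and degree elevation give \(\mathrm{SP}_A\).

\emph{Part (ii).} Let \(\rho\geq\beta_J\). For \(w\geq0\), the ratio \(S'/S\) is a weighted average of the numbers \(j\tanh(jw)\) with \(j\leq h-1\). So \(f\leq\beta_J\) there, and every reward is concave on \([1,\infty)\). By~\eqref{eq:kappabeta}, \(\rho\geq\kappa_J\). Lemmas~\ref{lem:tangent}(ii) and~\ref{lem:verify} then make \(A\) pure in every equilibrium.

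Let \(\rho<\beta_J\), which forces \(J\geq2\). The sweep reward \(\varphi^{\mathrm{sw}}\) is not concave on \([1,\infty)\). For \(w>0\), its function \(f\) satisfies \(f(w)\geq-\tanh(w/2)>-1\geq-\rho\), so it is concave on \((0,1]\). Every reward \(\varphi_\lambda=\lambda\varphi^{\mathrm{sw}}+(1-\lambda)\varphi^{\mathrm{pr}}\), \(0\leq\lambda\leq1\), is thus concave on \((0,1]\). The \(\lambda\) for which it is concave everywhere form an interval \([0,\lambda_*]\) with \(\lambda_*<1\).

The tangent to \(\varphi_{\lambda_*}\) at one is strict, and it remains so for \(\lambda\) near \(\lambda_*\). Near \(t=1\), this holds because \(\varphi_\lambda''<0\) uniformly. For large \(t\), it holds because the tangent exceeds one. On the remaining compact set, it holds by continuity. Take such a \(\lambda>\lambda_*\) and a point \(m>1\) with \(\varphi_\lambda''(m)>0\), and set \(c=1/m\). By Lemma~\ref{lem:verify}, the equilibrium set is \(\mathcal B(c)\). The required mean \(m\) is not a contact, so \(A\) mixes.

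\emph{Part (iii).} If \(\rho\geq\kappa_J\), Proposition~\ref{prop:set} excludes two-sided mixing. If \(\rho<\kappa_J\), take the sweep rule and \(c=1\). Both contestants mix, by Lemmas~\ref{lem:tangent}(ii) and~\ref{lem:KL}(iv). Moreover,
\[
t\varphi'(t)=\frac{rJ}2\bigl[p^J(1-p)+p(1-p)^J\bigr]\leq\left(\frac J{J+1}\right)^{J+1}<\frac12 .
\]
By cost balance, mean effort is below \(1/2\) in every equal-cost equilibrium. Lemma~\ref{lem:KL}(iv) then excludes \(\mathrm M_\infty\), so the form is \(\mathrm M_f\).

\emph{Part (iv).} Sufficiency is Lemma~\ref{lem:KL}(v). Conversely, suppose \(\mathrm M_\infty\) occurs. Take \(F\) from Lemma~\ref{lem:KL}(iv), and let \(X_A,X_B\) be independent draws from it. They differ with positive probability. Cost balance and Lemma~\ref{lem:peak} give
\[
\tfrac12=\E\bigl[(X_A/X_B)\varphi'(X_A/X_B)\bigr]<r\theta_J/2 .
\]
Hence \(\rho<\theta_J\).
\end{proof}

\subsection{Generic Uniqueness}

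\begin{proof}[Proof of Corollary~\ref{cor:generic}]
If \(\rho<\kappa_J\), the tangent at one fails to support the sweep reward. It also fails for all nearby schedules, and Lemma~\ref{lem:KL}(iv) applies.

Let \(\rho\geq\kappa_J\). By Proposition~\ref{prop:set}, it suffices to show that the schedules having a contact set with at least three elements form a null set. This set is measurable: for each \(n\), the schedules with three such contacts in \([0,n]\), at mutual distances at least \(1/n\), form a closed set. The proportional schedule lies in the relative interior of the simplex. By integration in polar coordinates around it, it is enough to show that each segment
\[
\varphi_\lambda=\lambda\varphi+(1-\lambda)\varphi^{\mathrm{pr}},\qquad0\leq\lambda\leq1,
\]
contains only countably many such schedules.

For \(t>0\), let \(\Lambda(t)\) be the largest \(\lambda\in[0,1]\) for which the tangent at \(t\) supports \(\varphi_\lambda\). The gap between tangent and curve is affine in \(\lambda\), and the tangent is strict at \(\lambda=0\). It is therefore strict for every \(\lambda<\Lambda(t)\).

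Suppose one supporting line touches \(\varphi_\lambda\) at \(t_0<t_1<t_2\). No tangent at a point of \((t_0,t_2)\) is strict, so \(\Lambda\leq\lambda\) on that interval. Also \(\Lambda(t_1)\geq\lambda\). Thus \(\lambda\) is the maximum of \(\Lambda\) over some interval with rational endpoints, and there are only countably many such intervals.
\end{proof}

\end{document}
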